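# Every coadjoint orbit closure is a Poisson characteristic variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baklouti, Dhieb and Manchon proved that every coadjoint orbit of a nilpotent Lie algebra is the Poisson characteristic variety of a module over the deformed symmetric algebra. We prove this for the Zariski closure of every coadjoint orbit of every finite-dimensional Lie algebra, including orbits without polarizations. We also determine the Poisson characteristic variety of every monomial module of every finite-dimensional Lie algebra.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex Lie algebra, and put
$$U_\nu(\mathfrak g)=T(\mathfrak g)[\nu]/(XY-YX-\nu[X,Y]).$$
Its $\nu$-adic completion $\mathcal A$ is the deformed algebra of [BDM1], and $\mathcal A/\nu\mathcal A=S(\mathfrak g)$. A *module* will mean a topologically free $\mathcal A$-module $M=M_0[[\nu]]$. Following [BDM1]:

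- the *characteristic variety* $V(M)\subset\mathfrak g^*$ is the zero set of $\operatorname{Ann}_{S(\mathfrak g)}M_0$;
- the *Poisson characteristic variety* $VA(M)\subset\mathfrak g^*$ is the zero set of the image of $\operatorname{Ann}_{\mathcal A}M$ in $S(\mathfrak g)$.

Suppose that $\mathfrak g$ has a given real form, and put $\bar\nu=-\nu$. A module is *strongly pseudo-unitary* if it has a $\mathbb C[[\nu]]$-valued Hermitian form, nondegenerate modulo $\nu$, for which real elements of $\mathfrak g$ are symmetric. It is *strongly unitary* if the form is positive definite modulo $\nu$.

Let $G\subset\operatorname{Aut}\mathfrak g$ be the Zariski closure of the adjoint group, and let $\overline\Omega_f=\overline{G\cdot f}$. All closures are Zariski closures. When $\mathfrak g$ and $f$ are real, $\overline\Omega_f$ is also the closure of the real coadjoint orbit.

The ideal $\operatorname{Ann}M$ is stable under $\nu^{-1}[X,\cdot]$. Its image in $S(\mathfrak g)$ is therefore $G$-stable, and it kills $M_0$. Hence
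$$\overline{G\cdot V(M)}\subset VA(M).\tag{1}$$
This inclusion can be strict. Let $[h,x]=x$, $[h,y]=-y$, $[x,y]=0$, and let $h,x,y$ act as $\nu\partial_q,\ e^q,\ \nu e^{-q}$ in the sense of §2. The annihilator is generated by $xy-\nu$, so the two sides of (1) are $\{y=0\}$ and $\{xy=0\}$. The difficulty is to exclude such extra components.

### Previous results

For nilpotent $\mathfrak g$, [BDM1, Théorème IV.4.1] realizes every coadjoint orbit as $VA(M)$ with $M$ strongly unitary. That paper also computes $V(M)$ for modules induced from real polarizations of exponential solvable Lie algebras, and treats Verma modules and several solvable examples.

The *Zariski closure conjecture* asserts that $VA(M)=\overline\Omega_f$ for the irreducible unitary representations of exponential groups. Special cases are in [B1, BDM2]. A solution was announced by Baklouti in November 2025 [B2]. I have not seen its proof, do not use it, and claim no priority for that case.

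For semisimple $\mathfrak g$, algebraic deformations of regular orbits are constructed in [FL]. Every nilpotent orbit closure is the associated variety of a primitive ideal; see [P] and the references there.

### New results

**Theorem 1.** *Let $\mathfrak g$ be any finite-dimensional complex Lie algebra, and let $f\in\mathfrak g^*$. There is a module $M$ with $f\in V(M)$ and*
$$VA(M)=\overline\Omega_f .$$
*If $\mathfrak g$ and $f$ are real, $M$ can be chosen strongly pseudo-unitary. If moreover $\mathfrak g$ is solvable, or $f$ has a real polarization, $M$ can be chosen strongly unitary.*

**Theorem 2.** *Let $\mathfrak h$ be any subalgebra of any $\mathfrak g$, and let $f\in\mathfrak g^*$ vanish on $[\mathfrak h,\mathfrak h]$. The module $M$ induced from $f|_{\mathfrak h}$ (see §2) satisfies*
$$V(M)=f+\mathfrak h^\perp,\qquad VA(M)=\overline{G\cdot(f+\mathfrak h^\perp)}.$$
*In particular, $VA(M)=\overline\Omega_f$ if $\mathfrak h$ is a polarization at $f$.*

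The conjecture is the case of Theorem 2 in which $\mathfrak g$ is exponential and $\mathfrak h$ is a real Pukanszky polarization. Theorem 2 needs neither solvability nor irreducibility. Theorem 1 also covers orbits with no polarization at all, and $\mathfrak g$ need not be algebraic. The equalities are equalities of sets. Positivity of the form is claimed only in the cases stated.

### Methods and credit

In §3 we reduce the upper bound on $VA$ to a statement about lattices over $\mathbb C[[t]]$. The idea of compactifying in a Grassmannian and using properness comes from Knop [Kn]; see also Borho–Brylinski [BB] on annihilators and moment maps. In §5 we prove the lattice statement by reduction modulo $p$, in the spirit of the $p$-curvature and $p$-support arguments of Katz [Ka] and Kontsevich [Ko]. Section 6 uses a version of the Mackey–Duflo reduction [D].

## 2. Induced modules

Write $U=U_\nu(\mathfrak g)$. For an ideal $J\subset U$, let $\mathcal V(J)$ be the zero set of its image in $S(\mathfrak g)$. If $JM=0$, then $VA(M)\subset\mathcal V(J)$.

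Let $\mathfrak b\subset\mathfrak g$ be a subalgebra of codimension $m$, with restriction map $\operatorname{res}:\mathfrak g^*\to\mathfrak b^*$. Let $I\subset U_\nu(\mathfrak b)$ be an ideal such that $A=U_\nu(\mathfrak b)/I$ is torsion-free over $\mathbb C[\nu]$. Let $\mathcal D$ be the algebra of finite sums $\sum c_\gamma(q)(\nu\partial_q)^\gamma$ with $c_\gamma\in\mathbb C[[q_1,\dots,q_m]]\otimes A$.

A *realization* is a homomorphism $D:U\to\mathcal D$ of the form
$$D(X)=\nu v_X+\tfrac\nu2\operatorname{div}v_X+a_X\qquad(X\in\mathfrak g)\tag{2}$$
with the following properties:

- $X\mapsto v_X$ is a Lie homomorphism into formal vector fields;
- $X\mapsto v_X(0)$ identifies $\mathfrak g/\mathfrak b$ with $\mathbb C^m$;
- $a_X\in\mathbb C[[q]]\otimes A$, and $a_X(0)$ is the class of $X$ when $X\in\mathfrak b$.

Realizations exist. Write the infinitesimal left translations of a local Lie group in a trivialization of its principal bundle over the local coset space, using a section through the identity. This gives (2) with $a_X$ coming from $\mathbb C[[q]]\otimes\mathfrak b$. The coefficients are real if $\mathfrak b$ is real.

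Let $E=E_0[[\nu]]$ be a module for $\mathfrak b$ with $IE=0$. Let $\mathcal C$ be the space of smooth functions of $\sigma\in\mathbb R^m$ supported in a fixed compact set with nonempty interior. Define
$$\operatorname{Ind}E=(\mathcal C\otimes E_0)[[\nu]],$$
where $U$ acts through $D$, with $q_j$ acting as $-i\nu\sigma_j$ and $\nu\partial_{q_j}$ as $i\partial_{\sigma_j}$. These two operators are symmetric. So if $\mathfrak b$ is real and $E$ is strongly unitary, the real realization above makes $\operatorname{Ind}E$ strongly unitary.

The module of Theorem 2 is obtained with $\mathfrak b=\mathfrak h$, $I=(X-f(X):X\in\mathfrak h)$, $E=\mathbb C[[\nu]]$, and any realization. Formula (IV.2.7) and Lemme IV.1.4 of [BDM1] show that the modules $\pi_\nu$ constructed there are of this form.

Put $\theta(X)=\operatorname{tr}_{\mathfrak g/\mathfrak b}\operatorname{ad}X$ for $X\in\mathfrak b$. Let $\tau$ be the automorphism of $U_\nu(\mathfrak b)$ with $\tau(X)=X-\frac\nu2\theta(X)$.

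**Lemma 3.** *We have $V(\operatorname{Ind}E)=\operatorname{res}^{-1}V(E)$. Every two-sided ideal $J$ contained in the right ideal $K=\tau^{-1}(I)\,U$ annihilates $\operatorname{Ind}E$.*

*Proof.* Choose $X_j\in\mathfrak g$ with $v_{X_j}(0)=\partial_{q_j}$. Modulo $\nu$, the subalgebra $\mathfrak b$ acts through $E_0$, and $X_j$ acts as $i\partial_{\sigma_j}+a_{X_j}(0)$. Constant coefficient operators act faithfully on $\mathcal C$. So the annihilator of $\mathcal C\otimes E_0$ is $S(\mathfrak g)\operatorname{Ann}E_0$, which proves the first claim.

Consider the right $\mathcal D$-module $\Delta=\mathcal D/\sum q_j\mathcal D$, and let $\delta$ be the class of $1$. As a left $A$-module, $\Delta$ is free on the elements $\delta(\nu\partial)^\gamma$.

The module $\Delta$ is faithful. Given a nonzero operator $\sum q^\alpha c_{\alpha\gamma}(\nu\partial)^\gamma$, take an occurring $\alpha$ with $|\alpha|$ minimal. The operator sends $\delta(\nu\partial)^\alpha$ to $\alpha!\,\nu^{|\alpha|}\sum_\gamma c_{\alpha\gamma}\delta(\nu\partial)^\gamma\ne0$.

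Also $\delta D(X_1^{\gamma_1}\cdots X_m^{\gamma_m})$ equals $\delta(\nu\partial)^\gamma$ plus terms of lower order. Hence $\Delta=A\delta D(U)$.

For $X\in\mathfrak b$, evaluating $[v_X,v_Y]=v_{[X,Y]}$ at $0$ shows that the Jacobian of $v_X$ at $0$ is $-\operatorname{ad}_{\mathfrak g/\mathfrak b}X$. So $\delta D(X)=\tau(X)\delta$, and therefore $\delta D(K)=0$. If $J\subset K$ is two-sided, then $\Delta D(J)=A\delta D(UJ)=0$. Thus $D(J)=0$. ∎

## 3. A lattice criterion

Put $O=\mathbb C[[t]]$ and $F=\mathbb C((t))$. The letter $\varepsilon$ always denotes a positive power of $t$. A subscript $\varepsilon$ denotes base change along $\mathbb C[\nu]\to F$, $\nu\mapsto\varepsilon$.

A *lattice* for a Lie algebra $\mathfrak a$ is an $O$-lattice $\Lambda\subset\mathfrak a\otimes F$ closed under the bracket. Let $U_\varepsilon(\Lambda)$ be the $O$-subalgebra of $U_\nu(\mathfrak a)_\varepsilon$ generated by $\Lambda$. By the PBW theorem, both $U_\varepsilon(\Lambda)$ and $S_O(\Lambda)$ reduce modulo $t$ to $S(\Lambda/t\Lambda)$.

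For a right ideal $K\subset U_\nu(\mathfrak a)$ and a closed set $Z\subset\mathfrak a^*$ with ideal $\mathcal I(Z)$, define two subsets of $(\Lambda/t\Lambda)^*$:

- $\mathcal V_{\Lambda,\varepsilon}(K)$ is the zero set of the reduction of $K_\varepsilon\cap U_\varepsilon(\Lambda)$;
- $Z_\Lambda$ is the zero set of the reduction of $(\mathcal I(Z)\otimes F)\cap S_O(\Lambda)$.

**Definition.** The pair $(K,Z)$ is *tame* if $U_\nu(\mathfrak a)/K$ is torsion-free over $\mathbb C[\nu]$ and $\mathcal V_{\Lambda,\varepsilon}(K)\subset Z_\Lambda$ for all $\Lambda$ and $\varepsilon$.

**Proposition 4.** *Let $K\subset U$ be a right ideal, and let $Y\subset\mathfrak g^*$ be closed and $G$-stable. If $(K,Y)$ is tame, then $J=\bigcap_{g\in G}gK$ is a two-sided ideal with $\mathcal V(J)\subset Y$.*

*Proof.* The right ideal $J$ is $G$-stable, and $G$ acts locally finitely on $U$. So $J$ is stable under the derivations $\nu^{-1}[X,\cdot]$, and is two-sided.

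**Step 1: a degree bound.** Let $H=\bigoplus_dU_{\le d}\,s^d$ be the Rees algebra of the PBW filtration, with $\deg\nu=0$. It is generated over $\mathbb C[\nu]$ by a central element $s$ and a basis $x_1,\dots,x_n$ of $\mathfrak g$, all of degree one, subject to $x_ix_j-x_jx_i=\nu s[x_i,x_j]$. Write $H(a)$ for its specialization at $\nu=a\in\mathbb C$.

Let $K^h=\bigoplus(K\cap U_{\le d})s^d$. Each $H_d/K^h_d$ is finitely generated and torsion-free over $\mathbb C[\nu]$, hence free. Let $\kappa(d)$ be the rank of $K^h_d$.

There is an integer $d_0$ such that every graded right ideal of any $H(a)$ with Hilbert function $\kappa$ is generated in degrees $\le d_0$. To see this, order the PBW monomials by total degree, then by degree in $x$, then lexicographically. Leading monomials multiply as in $\mathbb C[s,x]$. So the leading monomials of such a right ideal span a monomial ideal with Hilbert function $\kappa$, and lifts of its generators generate the right ideal. These monomial ideals form an antichain under inclusion, and antichains of monomial ideals are finite [M]. This gives $d_0$.

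**Step 2: a flat compactification.** Map $G\times\mathbb A^1$ to $\prod_{d\le d_0}\operatorname{Gr}(\kappa(d),\operatorname{rank}H_d)\times\mathbb A^1$ by
$$(g,a)\mapsto\bigl((gK^h_d(a))_{d\le d_0},\,a\bigr).$$
Let $\mathcal X$ be the closure of the image, with its reduced structure. It is irreducible and projective over $\mathbb A^1$, and $\nu$ is a nonzero function on it. Let $\mathcal M$ be the quotient of $\mathcal O_{\mathcal X}\otimes_{\mathbb C[\nu]}H$ by the right ideal generated by the tautological subbundles.

The image of $G\times(\mathbb A^1\setminus0)$ contains a dense open subset of $\mathcal X$. So every closed point $w\in\mathcal X$ is the limit at $t=0$ of the image of some $(g,a)\in G(F)\times O$ with $a\neq0$. Indeed, take a curve through $w$ meeting that open set, and lift it after a finite extension of $F$.

Base change along $\nu\mapsto a$, and let $N_w$ be the reduction modulo $t$ of $g(K^h\otimes F)\cap(H\otimes O)$. This is a graded right ideal of $H(a(0))$ with Hilbert function $\kappa$. In degrees $\le d_0$ it consists of the subspaces represented by $w$. By Step 1, the fibre of $\mathcal M$ at $w$ is $H(a(0))/N_w$. For the same reason, the fibre at the image of a closed point $(g,a)$ is $H(a)/gK^h(a)$.

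Thus every $\mathcal M_d$ has constant fibre dimension on the reduced variety $\mathcal X$, and is locally free. In particular, $\nu$ is injective on $\mathcal M$.

**Step 3: the fibre at $\nu=0$.** Suppose $\nu(w)=0$. After changing the parameter $t$, we may assume $a=\varepsilon$. Setting $s=1$ in $N_w$ gives the reduction of $gK_\varepsilon\cap U_\varepsilon(\mathfrak g\otimes O)$. Its zero set lies in $Y$, by tameness for the lattice $g^{-1}(\mathfrak g\otimes O)$ and the $G$-stability of $Y$.

Let $P\in\mathcal I(Y)$, with homogenization $P^h$. Then $sP^h$ vanishes on the zero set of every such $N_w$. The sheaf $\mathcal M/\nu\mathcal M$ is a quotient ring of $(\mathcal O_{\mathcal X}/\nu)[s,x]$. By the Nullstellensatz, some power $(sP^h)^N$ kills it. Any lift $u\in H$ of this power satisfies $\mathcal Mu\subset\nu\mathcal M$.

**Step 4: global sections.** Put $\Gamma=\Gamma(\mathcal X,\mathcal M)$. Filter $H$ and $\mathcal M$ by degree in $x$. Then $\operatorname{gr}H=\mathbb C[\nu,s,x]$, and $\operatorname{gr}\mathcal M$ is a quotient of $\mathcal O_{\mathcal X}[s,x]$. The map $\mathcal X\times\mathbb A^{n+1}\to\mathbb A^1\times\mathbb A^{n+1}$ is proper, so $\Gamma(\mathcal X,\operatorname{gr}\mathcal M)$ is finitely generated over $\operatorname{gr}H$. So is its submodule $\operatorname{gr}\Gamma$. Hence $\Gamma$ is a noetherian right $H$-module.

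Let $\mathbf 1\in\Gamma$ be the class of $1$. The submodules $\Gamma_j=\{\gamma:\nu^j\gamma\in\mathbf 1H\}$ increase, so $\Gamma_j=\Gamma_{j-1}$ for some $j\ge1$. By Step 3 and the injectivity of $\nu$, we have $\mathbf 1u^j=\nu^j\gamma$ with $\gamma\in\Gamma$. Then $\gamma\in\Gamma_j=\Gamma_{j-1}$, so $\nu^{j-1}\gamma=\mathbf 1u'$ for some $u'\in H$. Therefore
$$\mathbf 1(u^j-\nu u')=0.$$

Evaluate this at the images of all $(g,a)$. Since $H/gK^h$ is free over $\mathbb C[\nu]$, we get $u^j-\nu u'\in gK^h$ for every $g\in G$. Setting $s=1$ gives an element of $J$ congruent to $P^{Nj}$ modulo $\nu$. Hence $\mathcal V(J)\subset Y$. ∎

## 4. Induction of tame pairs

**Theorem 5.** *In the setting of §2, suppose that $(I,Z)$ is tame for $\mathfrak b$. Then*
$$\overline{G\cdot\operatorname{res}^{-1}V(E)}\ \subset\ VA(\operatorname{Ind}E)\ \subset\ \overline{G\cdot\operatorname{res}^{-1}Z}.$$

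*Proof.* The first inclusion follows from (1) and Lemma 3. Put $Y=\overline{G\cdot\operatorname{res}^{-1}Z}$ and $K=\tau^{-1}(I)U$. By Lemma 3 and Proposition 4, it suffices to show that $(K,Y)$ is tame. The quotient $U/K$ is torsion-free because $U$ is a free left $U_\nu(\mathfrak b)$-module.

Let $L$ be a lattice for $\mathfrak g$, and put $\Lambda=L\cap(\mathfrak b\otimes F)$. Then $\Lambda$ is a lattice for $\mathfrak b$, and $L=\Lambda\oplus\Lambda'$ as $O$-modules. For $X\in\Lambda$, the operator $\operatorname{ad}X$ preserves $L/\Lambda$, so $\theta(X)\in O$. Hence $\tau$ preserves $U_\varepsilon(\Lambda)$ and is the identity modulo $t$. Any $\xi\in\mathcal V_{L,\varepsilon}(K)$ therefore restricts to a point of
$$\mathcal V_{\Lambda,\varepsilon}(\tau^{-1}I)=\mathcal V_{\Lambda,\varepsilon}(I)\subset Z_\Lambda.$$

Let $P\in(\mathcal I(Y)\otimes F)\cap S_O(L)$. Expand $P$ in the monomials of a basis of $\Lambda'$. The coefficients lie in $S_O(\Lambda)$. They also lie in $\mathcal I(Z)\otimes F$, because $Y\supset\operatorname{res}^{-1}Z$. So the reduction of $P$ vanishes at $\xi$, and $\xi\in Y_L$. ∎

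**Proof of Theorem 2.** We check that $I=(X-f(X):X\in\mathfrak h)$ and $Z=\{f|_{\mathfrak h}\}$ form a tame pair. If $f(X)\notin O$ for some $X\in\Lambda$, then $1-X/f(X)\in I_\varepsilon\cap U_\varepsilon(\Lambda)$ reduces to $1$, so $\mathcal V_{\Lambda,\varepsilon}(I)$ is empty. Otherwise its only possible point is the reduction of $f|_\Lambda$, which lies in $Z_\Lambda$.

Since $V(E)=Z$, Lemma 3 and Theorem 5 give both formulas. If $\mathfrak h$ is a polarization, then $\operatorname{ad}^*(\mathfrak h)f=\mathfrak h^\perp$. The orbit of $f$ under the group generated by $\exp\operatorname{ad}\mathfrak h$ is then open in $f+\mathfrak h^\perp$ in the usual topology. Hence $f+\mathfrak h^\perp\subset\overline\Omega_f$. ∎

## 5. Tameness by reduction modulo $p$

Characters do not suffice for orbits without polarizations, so we need more tame pairs.

Let $\mathfrak s$ be a semisimple Lie algebra, possibly zero. Give $\mathbb C[y]=\mathbb C[y_1,\dots,y_{2r}]$ the standard Poisson bracket, with $\{y_{r+j},y_j\}=1$. Let $\mathfrak q$ be the Lie algebra of polynomials of degree at most $2$. Let $W$ be the Weyl algebra over $\mathbb C[\nu]$, with relations $[y_i,y_j]=\nu\{y_i,y_j\}$.

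The Lie algebra $\mathfrak l=\mathfrak s\oplus\mathfrak q$ lies in the Poisson algebra $\mathcal P=S(\mathfrak s)\otimes\mathbb C[y]$. Symmetrization embeds $\mathfrak l$ in $U_\nu(\mathfrak s)\otimes_{\mathbb C[\nu]}W$, and commutators there are $\nu$ times the brackets of $\mathfrak l$.

Call a Lie homomorphism $\varphi:\mathfrak b\to\mathfrak l$ *generating* if the induced map $U_\nu(\mathfrak b)\to U_\nu(\mathfrak s)\otimes_{\mathbb C[\nu]}W$ is onto. Then $S(\mathfrak b)\to\mathcal P$ is onto, and gives a closed embedding $\varphi^*:\mathfrak s^*\times\mathbb C^{2r}\to\mathfrak b^*$.

Let $\mathbb O\subset\mathfrak s^*$ be a nilpotent orbit. We use the following published result: there is a primitive ideal $I_0$ of the ordinary enveloping algebra $U(\mathfrak s)$ such that $\operatorname{gr}I_0$ has zero set $\overline{\mathbb O}$. For simple $\mathfrak s$, see [P, Theorem A and the paragraph following it]. The semisimple case follows by taking tensor products.

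Let $B$ be the image of $U_\nu(\mathfrak s)$ in $(U(\mathfrak s)/I_0)[\nu]$ under $X\mapsto\nu X$. It is a Rees algebra, so it is free over $\mathbb C[\nu]$ and $B/\nu B=S(\mathfrak s)/\operatorname{gr}I_0$. For generating $\varphi$, put
$$A=B\otimes_{\mathbb C[\nu]}W,\qquad I=\ker(U_\nu(\mathfrak b)\to A),\qquad Z=\varphi^*(\overline{\mathbb O}\times\mathbb C^{2r}).\tag{3}$$

**Proposition 6.** *The pair $(I,Z)$ is tame.*

Fix a Chevalley basis of $\mathfrak s$ and homogeneous generators $h_j$ of $\operatorname{gr}I_0$. For $k=\overline{\mathbb F}_p$, let $\Phi_0:S(\mathfrak s_k)\to U(\mathfrak s_k)$ be the Frobenius-semilinear ring homomorphism with $\Phi_0(X)=X^p-X^{[p]}$. Its image is the $p$-centre, over which $U(\mathfrak s_k)$ is finite.

**Lemma 7.** *There are a finitely generated ring $C_0\subset\mathbb C$ and a finite set $\mathcal E\subset I_0$ defined over $C_0$ with the following property. For all large $p$ and every homomorphism $C_0\to\mathbb F_p$, the elements $\Phi_0(h_j)$ are nilpotent in $\bar U=U(\mathfrak s_k)/(\mathcal E)$.*

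*Proof.* Write $\mathfrak s=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$, with simple coroots $T_i$. The ideal $I_0$ contains a maximal ideal of the centre of $U(\mathfrak s)$. The Harish-Chandra projection of that maximal ideal generates an ideal of finite codimension in $S(\mathfrak t)$. So there are monic polynomials $m_i$ and elements $w_i\in I_0$ with
$$w_i\equiv m_i(T_i)\pmod{U(\mathfrak s)\mathfrak n^+}.$$
Choose $u_j\in I_0$ with symbol $h_j$. Let $\mathcal E$ be a basis of $I_0\cap U(\mathfrak s)_{\le d}$, where $d$ is so large that this space contains all $u_j$ and $w_i$.

Each root subgroup acts on this space by a polynomial matrix. Choose $C_0$ so that $\mathcal E$, these matrices and the expansions of $u_j,w_i$ in $\mathcal E$ are defined over $C_0$, and so that $C_0$ contains the roots of the $m_i$. The ideal $(\mathcal E)\subset U(\mathfrak s_k)$ is then stable under the Chevalley group over $k$.

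View $\bar U$ as a finite $S(\mathfrak s_k)$-module through $\Phi_0$, and let $\Sigma\subset\mathfrak s_k^*$ be its support. It is the set of $p$-characters of simple $\bar U$-modules, and it is stable under conjugation.

For large $p$, every $\chi\in\mathfrak s_k^*$ is conjugate to a form vanishing on $\mathfrak n^+$ [J1, §6.6]. Suppose that $\chi\in\Sigma$ vanishes on $\mathfrak n^+$. A simple $\bar U$-module with $p$-character $\chi$ then has a weight vector killed by $\mathfrak n^+$, say of weight $\mu$. Applying $w_i$ gives $m_i(\mu(T_i))=0$, so $\mu(T_i)\in\mathbb F_p$. Hence
$$\chi(T_i)^p=\mu(T_i)^p-\mu(T_i)=0.$$
Thus $\chi$ vanishes on a Borel subalgebra, and is nilpotent. Nilpotent orbits are stable under nonzero scalars [J2, §2.10], so $\Sigma$ is a cone.

The PBW filtration of $\bar U$ is a good filtration for this module structure, when the generators of $S(\mathfrak s_k)$ have degree $p$. The support of $\operatorname{gr}\bar U$ is therefore the asymptotic cone of $\Sigma$, which is $\Sigma$. On $\operatorname{gr}\bar U$ the element $h_j$ acts as multiplication by $h_j^p$. This is zero, because $u_j=0$ in $\bar U$. So $h_j$ vanishes on $\Sigma$, and the Nullstellensatz finishes the proof. ∎

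**Proof of Proposition 6.** The algebra $A$ is free over $\mathbb C[\nu]$. Fix $\Lambda$ and $\varepsilon$.

**Step 1: a polynomial model.** By Hermite normal form, $\Lambda$ has a basis $x_1,\dots,x_b$ obtained from a basis of $\mathfrak b$ by a matrix in $GL_b(\mathbb C[t^{\pm1}])$. Its structure constants lie in $O\cap\mathbb C[t^{\pm1}]=\mathbb C[t]$.

Put $A'=A\otimes_{\mathbb C[\nu]}\mathbb C[t^{\pm1}]$, with $\nu\mapsto\varepsilon$. Write $X\mapsto\widehat X$ for the map $\mathfrak l[t^{\pm1}]\to A'$, and put $X_i=\varphi(x_i)$. Let $R\subset A'$ be the $\mathbb C[t]$-algebra generated by the $\widehat X_i$. Then $R[t^{-1}]=A'$, and $R/tR$ is commutative.

Since $O$ is flat over $\mathbb C[t]$, the two kernels that define $\mathcal V_{\Lambda,\varepsilon}(I)$ and $Z_\Lambda$ can be computed over $\mathbb C[t]$. So if tameness fails, there are a character $\xi:R\to\mathbb C$ with $\xi(t)=0$ and a polynomial $P\in\mathbb C[t][x_1,\dots,x_b]\cap\mathcal I(Z)[t^{\pm1}]$ such that
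$$c:=P\bigl(0;\xi(\widehat X_1),\dots,\xi(\widehat X_b)\bigr)\neq0.$$
Replacing $P$ by a power, we may assume that
$$P(t;X_1,\dots,X_b)=\sum_j h_jg_j\quad\text{in }\mathcal P[t^{\pm1}].\tag{4}$$

**Step 2: two bounds.** Realize $\mathfrak l$ faithfully by block matrices. On $\mathfrak s$ use the adjoint representation. For $\mathfrak q$, adjoin a Darboux pair $y_0,y_0'$, homogenize each element to a quadratic form using $y_0$, and let it act on linear forms by the Poisson bracket. Every nonzero eigenvalue of the matrix of $X\in\mathfrak l$ is an eigenvalue of $\operatorname{ad}X$ on $\mathfrak l$.

Because $\varphi$ is generating, the $\mathfrak b$-module $\mathfrak l$ is a subquotient of some $S^{\le d}(\mathfrak b)$. Since $\operatorname{ad}x_i$ preserves $\Lambda$, the eigenvalues of the matrix $X_i$ are integral over $O$. Its characteristic polynomial thus has coefficients in $\mathbb C[t]$. By Cayley–Hamilton, and because $R[t^{-1}]=A'$, there is an integer $N$ such that
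$$\text{all matrix powers of all }X_i\text{ have entries in }t^{-N}\mathbb C[t],\qquad t^N\,\widehat{\mathfrak l}\subset R.\tag{5}$$
Note that $N$ is fixed before any prime is chosen.

**Step 3: reduction.** Give $\mathfrak l$ the basis formed by the Chevalley basis and the monomials of $\mathfrak q$. Choose a finitely generated ring $C\subset\mathbb C$ containing $C_0$, $1/2$, $c^{-1}$ and the $\xi(\widehat X_i)$. Require also that the following are defined over $C$: the $X_i$, the structure constants of $\Lambda$, the identity (4), and finitely many identities expressing the second inclusion in (5).

Let $R_C\subset R$ be the $C[t]$-algebra generated by the $\widehat X_i$. Then $R_C/tR_C$ is a finitely generated commutative $C$-algebra. By generic freeness, we may localize $C$ so that it is a free $C$-module.

There are homomorphisms $C\to\mathbb F_p$ for infinitely many $p$: map $C$ into a number field and use primes that split completely. Choose one with $p>2N+1$, and with $p$ so large that Lemma 7 applies, $\mathfrak l_k$ acts faithfully, and root vectors have $p$-th power zero.

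Put $R_k=R_C\otimes_Ck$. By flatness of $R_C/tR_C$, the element $t$ is a nonzerodivisor in $R_k$. Thus
$$R_k\subset A'_k:=R_k[t^{-1}].$$
The character $\xi$ induces $\xi_k:R_k\to k$, which kills $t$. The map $X\mapsto\widehat X/\varepsilon$ on $\mathfrak s_k$ induces a homomorphism $\bar U\to A'_k$.

**Step 4: Frobenius.** The Lie algebra $\mathfrak l_k$ is spanned by root vectors, simple coroots, the constant $1$, linear forms $\ell$, and their squares $\ell^2$. The corresponding matrices satisfy $X^p=0$ or $X^p=X$. By Jacobson's formula, $\mathfrak l_k[t^{\pm1}]$ is closed under the matrix $p$-th power, which we denote by $X^{[p]}$. Since $X\mapsto\widehat X/\varepsilon$ is a Lie homomorphism,
$$\zeta(X)=\widehat X^{\,p}-\varepsilon^{p-1}\widehat{X^{[p]}}$$
is central in $A'_k$, and $\zeta$ is additive and Frobenius-semilinear.

We have $\zeta(1)=1$, $\zeta(\ell)=\widehat\ell^{\,p}$ and $\zeta(\ell^2)=\zeta(\ell)^2$. Hence $\zeta$ extends to a ring homomorphism $\Phi$ from $\mathcal P_k[t^{\pm1}]$ to the centre of $A'_k$, equal to the $p$-th power map on $k[t^{\pm1}]$.

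The element $\Phi(h_j)$ is $\varepsilon^{p\deg h_j}$ times the image of $\Phi_0(h_j)$, so it is nilpotent by Lemma 7. Applying $\Phi$ to (4) shows that
$$P^{(p)}\bigl(\zeta(X_1),\dots,\zeta(X_b)\bigr)\ \text{ is nilpotent},\tag{6}$$
where $P^{(p)}$ is obtained from $P$ by raising its coefficients in $k[t]$ to the $p$-th power.

By (5), $X_i^{[p]}\in t^{-N}\mathfrak l_k[t]$, so $\widehat{X_i^{[p]}}\in t^{-2N}R_k$. Since $p-1>2N$, it follows that
$$\zeta(X_i)\in\widehat X_i^{\,p}+tR_k.$$
The element (6) therefore lies in $R_k$, and $\xi_k$ sends it to the image of $c^p$ in $k$. That image is nonzero, because $c$ is a unit of $C$. This contradicts nilpotence. ∎

## 6. Arbitrary orbits

**Lemma 8.** *For every $\mathfrak g$ and $f\in\mathfrak g^*$ there are a subalgebra $\mathfrak b$, a generating homomorphism $\varphi:\mathfrak b\to\mathfrak s\oplus\mathfrak q$, and a nilpotent $e\in\mathfrak s^*$ with orbit $\mathbb O$, such that*
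$$f|_{\mathfrak b}=\varphi^*(e,0),\qquad \operatorname{res}^{-1}Z\subset\overline\Omega_f,$$
*where $Z$ is as in (3). If $\mathfrak g$ is real solvable and $f$ is real, one can take $\mathfrak s=0$, with $\mathfrak b$ and $\varphi$ real.*

*Proof.* We use induction on $\dim\mathfrak g$. In each case we assume that the earlier cases do not apply.

**Case 1: $\mathfrak g$ is reductive.** Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form, and take the Jordan decomposition $f=f_s+e$. Let $\mathfrak m$ be the centralizer of $f_s$, let $\mathfrak s=[\mathfrak m,\mathfrak m]$, and let $\mathfrak b=\mathfrak m\oplus\mathfrak u$ be a parabolic subalgebra with Levi factor $\mathfrak m$.

Take $r=0$ and $\varphi(X)=(X_{\mathfrak s},f_s(X))$, where $X_{\mathfrak s}$ is the projection to $\mathfrak s$. Then $\operatorname{res}^{-1}Z=f_s+\overline{\mathbb O}+\mathfrak u$. For $e'\in\mathbb O$, the element $f_s+e'$ is conjugate to $f$, and its adjoint action on $\mathfrak u$ is invertible. So its $\exp\mathfrak u$-orbit is dense in $f_s+e'+\mathfrak u$. This gives the inclusion.

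**Case 2: $\ker f$ contains a nonzero ideal.** Pull back the data from the quotient by this ideal.

**Case 3: $\mathfrak g$ has a noncentral abelian ideal $\mathfrak a$.** The form $f$ is nonzero on the ideal $[\mathfrak g,\mathfrak a]$. So $\mathfrak g_1=\{X:f([X,\mathfrak a])=0\}$ is a proper subalgebra containing $\mathfrak a$.

If $\xi|_{\mathfrak a}=f|_{\mathfrak a}$, then $\exp(\operatorname{ad}^*\mathfrak a)\xi=\xi+\mathfrak g_1^\perp$. The group generated by $\exp\operatorname{ad}\mathfrak g_1$ fixes $f|_{\mathfrak a}$. Hence the orbit of $f$ contains the full preimage of the orbit of $f|_{\mathfrak g_1}$, and the same holds for the closures. The data for $(\mathfrak g_1,f|_{\mathfrak g_1})$ therefore work for $(\mathfrak g,f)$.

**Case 4: the remaining case.** Every abelian ideal is central. The centre has dimension at most one, since $f$ is injective on it.

Let $\mathfrak n$ be the largest nilpotent ideal. If $\mathfrak n$ were abelian, it would be central. The inclusion $[\mathfrak g,\operatorname{rad}\mathfrak g]\subset\mathfrak n$ would then force $\operatorname{rad}\mathfrak g=\mathfrak n$, and $\mathfrak g$ would be reductive. If $\mathfrak n$ had class at least $3$, the next-to-last nonzero term of its lower central series would be a noncentral abelian ideal. So $\mathfrak n$ has class $2$. Its centre is an abelian ideal of $\mathfrak g$, hence equals $\mathbb Cz$, with $z$ central in $\mathfrak g$ and $f(z)=1$.

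The space $\mathfrak v=\mathfrak n\cap\ker f$ is symplectic for $\{v,v'\}=f([v,v'])$. The subalgebra $\mathfrak g_1=\{X:f([X,\mathfrak n])=0\}$ satisfies $\mathfrak g=\mathfrak g_1\oplus\mathfrak v$ and $[\mathfrak g_1,\mathfrak v]\subset\mathfrak v$. For $X\in\mathfrak g_1$, let $Q_X\in S^2\mathfrak v$ be the unique element with $\{Q_X,v\}=[X,v]$ for all $v\in\mathfrak v$. The map $X\mapsto Q_X$ is a Lie homomorphism.

Let $(\mathfrak b_1,\varphi_1,e)$ be the data for $f_1=f|_{\mathfrak g_1}$, with associated set $Z_1$. The function $z$ is constant on $\overline\Omega_{f_1}$, which contains $f_1+\mathfrak b_1^\perp$. So $z\in\mathfrak b_1$. Since $\varphi_1$ is generating, $\varphi_1(z)$ is central in $\mathfrak s\oplus\mathfrak q$. It is therefore a constant, namely $f(z)=1$.

Adjoin a Darboux basis of $\mathfrak v$ to the variables $y$, and define
$$\mathfrak b=\mathfrak b_1\oplus\mathfrak v,\qquad\varphi(X+v)=\varphi_1(X)+Q_X+v.$$
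This is a Lie homomorphism, and $f|_{\mathfrak b}=\varphi^*(e,0)$. The algebra generated by its image contains $\mathfrak v$, hence the symmetrized $Q_X$, hence $\varphi_1(\mathfrak b_1)$. So $\varphi$ is generating.

On the hyperplane $\xi(z)=1$ use the coordinates $(\eta,w)$, where $w=\xi|_{\mathfrak v}$ and $\eta(X)=\xi(X)-Q_X(w)$ for $X\in\mathfrak g_1$. On this hyperplane the functions $X-Q_X$ Poisson commute with $\mathfrak v$. So $\exp\operatorname{ad}\mathfrak v$ fixes $\eta$ and translates $w$ arbitrarily. On the slice $w=0$, the algebra $\mathfrak g_1$ acts by its own coadjoint action, and $f=(f_1,0)$. Hence
$$\overline\Omega_f\supset\overline\Omega_{f_1}\times\mathfrak v^*\supset(\operatorname{res}_1^{-1}Z_1)\times\mathfrak v^*=\operatorname{res}^{-1}Z.$$

Finally, if $\mathfrak g$ is real solvable and $f$ is real, make the same case distinction using real ideals. All constructions are then real, and the orbit inclusions are proved as above after complexification. Case 1 occurs only for abelian algebras, so $\mathfrak s=0$. ∎

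**Proof of Theorem 1.** Take the data of Lemma 8, and form $A,I,Z$ as in (3). Let $E$ be the $\nu$-adic completion of $A$. Then $V(E)=Z$, which contains $f|_{\mathfrak b}$. Put $M=\operatorname{Ind}E$. Lemma 3 gives $f\in V(M)$. Proposition 6 and Theorem 5 give
$$\overline\Omega_f\subset VA(M)\subset\overline{G\cdot\operatorname{res}^{-1}Z}\subset\overline\Omega_f.\tag{7}$$

Now suppose that $\mathfrak g$ and $f$ are real. Let $*$ be the antilinear anti-involution of $\mathcal A$ that fixes the real form and sends $\nu$ to $-\nu$. Let $M^\dagger$ be the space of $\mathbb C[[\nu]]$-antilinear maps $M\to\mathbb C[[\nu]]$, with $(a\lambda)(m)=\lambda(a^*m)$. It is topologically free. The form
$$\langle(m,\lambda),(m',\lambda')\rangle=\lambda(m')+\overline{\lambda'(m)}$$
makes $M\oplus M^\dagger$ strongly pseudo-unitary. Its annihilator lies between $(\operatorname{Ann}M)(\operatorname{Ann}M)^*$ and $\operatorname{Ann}M$. Since $\overline\Omega_f$ is stable under complex conjugation, $VA(M\oplus M^\dagger)=\overline\Omega_f$. Also $f\in V(M)\subset V(M\oplus M^\dagger)$.

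If $\mathfrak g$ is solvable, take $\mathfrak s=0$ with $\mathfrak b$ and $\varphi$ real, so that $A=W$. Replace $E$ by the Schrödinger module $C_c^\infty(\mathbb R^r)[[\nu]]$. Here $y_j$ acts by the $j$-th coordinate and $y_{r+j}$ by $\nu\partial_j$, for $1\le j\le r$. This module is strongly unitary, and $V(E)$ contains $\varphi^*(0)=f|_{\mathfrak b}$. So $M=\operatorname{Ind}E$ is strongly unitary, $f\in V(M)$, and (7) still holds.

If $f$ has a real polarization, the strongly unitary module of Theorem 2 has the required properties. ∎
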